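\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[paper=a4paper,left=28mm,right=28mm,top=25mm,bottom=30mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\numberwithin{equation}{section}

\begin{document}

\title[Leaf heights from a Wald identity]{The Critical Beta-splitting Random Tree: Leaf Heights from a Wald Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aldous and Pittel showed that the time-height $D_n$ and the edge-height $L_n$ of a random leaf in the critical beta-splitting tree are asymptotically normal, with convergence of all moments. We give a short proof that treats both heights at once. Differentiating the binomial series produces an exact two-parameter martingale along the path to the leaf. A second-order expansion of its logarithm then gives the limit of the joint Laplace transform of the normalized heights on the whole plane. The same binomial identity also yields the Aldous--Pittel estimates of the means and variances, without their ``$h$-ansatz''.
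\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the central limit theorem of Aldous and Pittel \cite[Theorem 1.7]{AP} for the height of a random leaf in the critical beta-splitting tree. The height can be measured in time or in edges, and the edge-height is the harder case. The existing proofs for it either construct accurate approximate solutions of a recurrence or appeal to limit theorems for regenerative compositions.

Our observation is that the two heights together satisfy an exact identity of Wald type. The theorem follows from this identity by Taylor's formula and the Cauchy--Schwarz inequality. Section \ref{sec:other} compares the argument with the earlier ones.

\subsection{The model}
Let $h_m=\sum_{i=1}^m 1/i$, with $h_0=0$. Start at time $0$ with one interval of $n\ge2$ leaves. An interval of $m\ge2$ leaves waits for an exponential time of rate $h_{m-1}$, and then breaks into a left part of size $i$ and a right part of size $m-i$ with probability
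\[
q(m,i)=\frac{m}{2h_{m-1}}\cdot\frac1{i(m-i)},\qquad 1\le i\le m-1 .
\]
The parts continue independently by the same rule. Pick a leaf uniformly, independently of the splitting. Its \emph{time-height} $D_n$ is the time at which it becomes a singleton. Its \emph{edge-height} $L_n$ is the number of splits of intervals that contain it.

\subsection{Outline of results}
Below, $\zeta$ is the Riemann zeta-function, $\gamma$ is Euler's constant, and limits are taken as $n\to\infty$.

\begin{theorem}\label{thm:clt}
Each of the variables
\[
\frac{D_n-\frac{1}{\zeta(2)}\log n}{\sqrt{\frac{2\zeta(3)}{\zeta^3(2)}\log n}},
\qquad
\frac{L_n-\frac1{2\zeta(2)}\log^2n}{\sqrt{\frac{2\zeta(3)}{3\zeta^3(2)}\log^3n}}
\]
converges to $\mathrm{Normal}(0,1)$, in distribution and with all moments. Moreover, the pair converges, with all mixed moments, to a Gaussian vector with correlation $\sqrt3/2$.
\end{theorem}

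The first assertion is \cite[Theorem 1.7]{AP}. Joint convergence in distribution was conjectured there and proved by Iksanov, Nikitin and Yakymiv \cite{INY}. We prove Theorem \ref{thm:clt} in sections \ref{sec:wald} and \ref{sec:clt}.

Theorem \ref{thm:clt} contains the leading terms of the means and variances. The sharper estimates of \cite[Theorems 1.1 and 1.2]{AP} play no part in its proof. They come from the same algebra, however, so we derive them as a supplement in sections \ref{sec:means} and \ref{sec:vars}.

\begin{theorem}\label{thm:mom}
For a constant $c_0$,
\begin{align*}
\E[D_n]&=\tfrac1{\zeta(2)}\log n+c_0-\tfrac1{2\zeta(2)}n^{-1}+O(n^{-3/2}),\\
\E[L_n]&=\tfrac1{2\zeta(2)}\log^2n+\tfrac{\gamma\zeta(2)+\zeta(3)}{\zeta^2(2)}\log n+O(1),\\
\var(D_n)&=\tfrac{2\zeta(3)}{\zeta^3(2)}\log n+O(1),\\
\var(L_n)&=\tfrac{2\zeta(3)}{3\zeta^3(2)}\log^3n+O(\log^2n).
\end{align*}
\end{theorem}

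In \cite{AP} the first and third lines depend on the \emph{$h$-ansatz}, that $\E[D_n]-\log n/\zeta(2)$ has an expansion in integer powers of $1/n$. Under that assumption our $O(n^{-3/2})$ automatically becomes the $O(n^{-2})$ stated there. Aldous and Janson \cite{AJ4} obtained finer unconditional versions of the first three lines by Mellin analysis, and found that non-integer powers do occur. A preprint version of \cite{AP} has $O(1)$ in the last line, but there is a nonzero term of order $\log^2n$, computed by Kolesnik \cite{Kol}.

\subsection{Motivation and background}
The tree is due to Aldous \cite{Ald}. The interval sizes along the path to a random leaf form the \emph{harmonic descent chain} of \cite{AJL}. As explained in \cite{AJ2}, the logarithm of this chain decreases approximately like a subordinator, so $D_n$ resembles a first passage time. Treating passage times with an exponential martingale is a classical idea of Wald \cite{Wald}. What appears to be new here is an exact martingale for the finite chain that also counts its jumps. We follow \cite{AP} in using real Laplace transforms, which deliver the moments together with the limit law.

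\section{The proofs}
Let $N_t$ be the number of \emph{other} leaves in the interval containing the chosen leaf at time $t$, so that $N_0=n-1$. Given the past of $N$, the chosen leaf is uniform in its current interval. Hence $N$ is a Markov chain, which jumps from $m$ to $m-j$ at rate
\[
h_m\cdot 2q(m+1,j)\cdot\frac{m+1-j}{m+1}=\frac1j,\qquad 1\le j\le m .
\]
Let $J_t$ be the number of its jumps up to time $t$. Then $D_n$ is the time of absorption at $0$, and $L_n=J_{D_n}$.

For $m\ge0$ and real $x\notin\{-1,-2,\dots\}$, put
\[
P_m(x)=\prod_{i=1}^m\Bigl(1+\frac xi\Bigr),\qquad
\Phi_m(x)=\sum_{i=1}^m\Bigl(\frac1i-\frac1{i+x}\Bigr),
\]
so $P_0=1$ and $\Phi_0=0$. Differentiating the binomial series $\sum_mP_m(x)y^m=(1-y)^{-1-x}$ in $x$ multiplies it by $\sum_{j\ge1}y^j/j$. Comparing coefficients, and also taking the logarithmic derivative of the product $P_m$, we get the classical identity
\begin{equation}\label{key}
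\sum_{j=1}^m\frac{P_{m-j}(x)}{j}=P_m'(x)=\bigl(h_m-\Phi_m(x)\bigr)P_m(x).
\end{equation}

\subsection{A Wald identity}\label{sec:wald}
By \eqref{key}, the jumps of the chain act on $P_m(x)$ as differentiation in $x$. A weight $z$ attached to every jump can therefore be cancelled by moving $x$ at constant speed.

\begin{lemma}\label{lem:wald}
Let $z>0$, and suppose that $x_s:=x_0+(1-z)s>-1$ for $0\le s\le t$. Then
\begin{equation}\label{wald}
Z_t:=z^{J_t}\,\frac{P_{N_t}(x_t)}{P_{n-1}(x_0)}\,\exp\Bigl(\int_0^t\Phi_{N_s}(x_s)\,ds\Bigr)
\end{equation}
satisfies $\E[Z_t]=1$.
\end{lemma}

\begin{proof}
The chain $(N,J)$ has finitely many states, and $P_m(x_s)$ and $\Phi_m(x_s)$ are smooth on $[0,t]$, so Dynkin's formula applies. When $N_s=m$, the drift of $Z_s$ is $Z_s/P_m(x_s)$ times
\[
(1-z)P_m'(x_s)+\Phi_m(x_s)P_m(x_s)+\sum_{j=1}^m\frac{zP_{m-j}(x_s)-P_m(x_s)}{j}.
\]
By \eqref{key} this equals $\bigl((1-z)+z-1\bigr)P_m'(x_s)=0$. So $(Z_s)_{s\le t}$ is a martingale, and $Z_0=1$.
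\end{proof}

Three crude bounds will control the error terms.

\begin{lemma}\label{lem:crude}
With $R_n:=\int_0^{D_n}ds/N_s$, we have
\[
\E\bigl[e^{D_n/2}\bigr]\le n,\qquad
\E\bigl[e^{L_n/(2h_{n-1})}\bigr]\le n,\qquad
\E\bigl[e^{R_n/2}\bigr]=2 .
\]
\end{lemma}

\begin{proof}
Take $z=x_0=1$ in Lemma \ref{lem:wald}. Here $P_m(1)=m+1$, and $\Phi_m(1)\ge\frac12$ for $m\ge1$. So $\E[e^{\min(D_n,t)/2}]\le n$, and we let $t\to\infty$.

Given the sequence of visited states, $D_n$ is a sum of $L_n$ holding times, each of mean at least $1/h_{n-1}$. The second bound thus follows from the first by the conditional Jensen inequality.

The last formula reflects the fact that $1/N_s$ is the rate of absorption. To verify it, use induction on the initial state $m\ge1$. Conditioning on the first jump gives the value
\[
\frac{h_m}{h_m-\frac1{2m}}\cdot\frac{\frac1m+2\bigl(h_m-\frac1m\bigr)}{h_m}=2. \qedhere
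\]
\end{proof}

\subsection{Asymptotic normality of $D_n$ and $L_n$}\label{sec:clt}
Set
\[
T=\frac{\log n}{\zeta(2)},\qquad \eps=T^{-1/2},\qquad
U=\zeta(2)\,\eps\,(D_n-T),\qquad V=\eps^3\bigl(L_n-\tfrac12\zeta(2)T^2\bigr).
\]
The variables in Theorem \ref{thm:clt} are $U/\sqrt{2\zeta(3)}$ and $V/\sqrt{2\zeta(3)/3}$.

\begin{proposition}\label{prop:mgf}
For all real $a$ and $b$,
\[
\E\bigl[e^{aU+bV}\bigr]\to e^{Q},\qquad Q:=\zeta(3)\bigl(a^2+ab+\tfrac13b^2\bigr).
\]
\end{proposition}

The limit is the Laplace transform of a centered Gaussian vector with variances $2\zeta(3)$, $2\zeta(3)/3$ and covariance $\zeta(3)$. Convergence of Laplace transforms on the whole plane implies convergence in distribution (Curtiss \cite{Cur}, with the Cram\'er--Wold device). It also makes every polynomial in $(U,V)$ uniformly integrable for large $n$. So the proposition implies Theorem \ref{thm:clt}.

\begin{proof}
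Throughout, $n$ is large, and $C$ and the implicit constants depend only on $a,b$. Apply Lemma \ref{lem:wald} with
\[
z=e^{b\eps^3},\qquad x_0=(a+b)\eps,\qquad t=4T .
\]
Uniformly for $s\le 4T$,
\[
x_s=\eps\,\varphi(s/T)+O(\eps^4),\qquad\text{where }\varphi(y):=a+b(1-y).
\]
Note that $Q=\zeta(3)\int_0^1\varphi^2(y)\,dy$. Write $Z=Z_{4T}$ and $Y=e^{aU+bV}$. Since $\E[Z]=1$, it suffices to prove that $\E|Y-e^QZ|\to0$. Expanding the definitions term by term gives, uniformly for $m\ge1$ and $|x|\le\frac12$,
\begin{equation}\label{taylor}
\begin{aligned}
\log P_m(x)&=x\log(m+1)+O(|x|),\\
\Phi_m(x)&=\zeta(2)x-\zeta(3)x^2+O\bigl(|x|^3+|x|/m\bigr).
\end{aligned}
\end{equation}

{\bf (i)} \emph{Late absorption is negligible.} Let $G=\{D_n\le4T\}$. By Lemma \ref{lem:crude}, $\P(G^c)\le ne^{-2T}\le e^{-T/3}$. By \eqref{taylor} and the definitions, both $Y$ and $Z$ are at most $\exp\bigl(C(\sqrt T+\eps D_n+\eps^3L_n)\bigr)$. Lemma \ref{lem:crude} and Jensen's inequality bound $\E[e^{4C\eps D_n}]$ and $\E[e^{4C\eps^3L_n}]$ by $n^{O(\eps)}=e^{O(\sqrt T)}$. Hence $\E[Y^2+Z^2]\le e^{O(\sqrt T)}$, and by Cauchy--Schwarz
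\begin{equation}\label{off}
\E[Y+Z;\,G^c]\le e^{O(\sqrt T)-T/6}\to0 .
\end{equation}

{\bf (ii)} \emph{Expansion of $\log Z$.} On $G$ we have $N_{4T}=0$ and $J_{4T}=L_n$, so
\[
\log Z=b\eps^3L_n+\int_0^{D_n}\Phi_{N_s}(x_s)\,ds-(a+b)\zeta(2)\eps T+O(\eps).
\]
Insert \eqref{taylor}, and use
\[
\int_0^{D_n}\varphi(s/T)\,ds=aD_n+\frac{bT}2-\frac{b(D_n-T)^2}{2T}.
\]
With $W:=V-\eps U^2/(2\zeta(2))$, the result is that, on $G$,
\begin{equation}\label{logZ}
\log Z=aU+bW-\zeta(3)\int_0^{D_n/T}\varphi^2(y)\,dy+O\bigl(\eps(1+R_n)\bigr).
\end{equation}

{\bf (iii)} \emph{Passage to the limit.} On $G$ the integral in \eqref{logZ} is bounded, so $e^{aU+bW}\le CZe^{C\eps R_n}$. By Cauchy--Schwarz and Lemma \ref{lem:crude},
\[
\bigl(\E\bigl[e^{(aU+bW)/2};\,G\bigr]\bigr)^2\le C\,\E[Z]\,\E\bigl[e^{C\eps R_n}\bigr]=O(1).
\]
This holds for every $(a,b)$, while $U$, $W$ and $G$ do not depend on $(a,b)$. Therefore
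\begin{equation}\label{expmom}
\E\bigl[e^{p(|U|+|W|)};\,G\bigr]=O(1)\qquad\text{for each fixed }p .
\end{equation}
In particular $U$ is tight, so $D_n/T\to1$ and $V-W\to0$ in probability. Now \eqref{logZ} shows that $Y/Z\to e^Q$ in probability. As $Z$ is tight, $Y-e^QZ\to0$ in probability.

On $G$ we have $\eps|U|\le3\zeta(2)$, whence $|V|\le|W|+\frac32|U|$. So on $G$ both $Y$ and $Z$ are at most $C\exp\bigl(C(|U|+|W|+\eps R_n)\bigr)$. By \eqref{expmom} and Lemma \ref{lem:crude}, $(Y-e^QZ)\mathbf 1_G$ is bounded in $L^2$, and it therefore tends to $0$ in $L^1$. Together with \eqref{off}, this proves the proposition.
\end{proof}

The proof of Theorem \ref{thm:clt} is complete. The next two subsections concern only Theorem \ref{thm:mom}.

\subsection{Sharp estimates of the means}\label{sec:means}
For a sequence $f=(f_m)_{m\ge0}$, define
\[
\cA f_m=\sum_{k=0}^{m-1}\frac{f_m-f_k}{m-k},\qquad m\ge1 .
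\]
By conditioning on the first jump, $d_m:=\E[D_{m+1}]$ and $\ell_m:=\E[L_{m+1}]$ satisfy $\cA d=1$ and $\cA\ell=h$, with $d_0=\ell_0=0$. We use the comparison device of \cite{AP}: if $f_0=g_0=0$ and $|\cA f|\le\cA g$, then $|f|\le g$. It follows by induction from $h_mf_m=\cA f_m+\sum_{k<m}f_k/(m-k)$.

The identity \eqref{key} reads $\cA P(x)=\Phi(x)P(x)$. Thus the bounded sequence $g=1-P(-\frac12)$ has $\cA g_m\ge P_m(-\frac12)=\binom{2m}m4^{-m}\ge\frac1{2\sqrt m}$, and by comparison
\begin{equation}\label{bounded}
f_0=0,\quad \cA f_m=O(m^{-1/2})\qquad\Longrightarrow\qquad f_m=O(1).
\end{equation}
Let $h^{(p)}_m=\sum_{i=1}^mi^{-p}$ and $\sigma=\frac12(h^2-h^{(2)})$. The coefficients of $x$ and $x^2$ in $\cA P=\Phi P$ give
\begin{equation}\label{coeff}
\cA h=h^{(2)},\qquad \cA\sigma=h\,h^{(2)}-h^{(3)} .
\end{equation}
So \eqref{bounded} applies to $r:=\zeta(2)d-h$ and to $\zeta(2)\ell-\sigma-\zeta(3)d$. Hence $r_m=O(1)$ and
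\begin{equation}\label{ell}
\zeta(2)\ell_m=\tfrac12h_m^2+\tfrac{\zeta(3)}{\zeta(2)}h_m+O(1).
\end{equation}
Since $h_{n-1}=\log n+\gamma-\frac1{2n}+O(n^{-2})$, this is the formula for $\E[L_n]$. The formula for $\E[D_n]$ follows by summing the next estimate. The idea of passing to a recurrence for consecutive differences was used for this chain by Brandenberger, Chin and Mossel \cite{BCM}.

\begin{lemma}\label{lem:diff}
$r_m-r_{m-1}=O(m^{-5/2})$.
\end{lemma}

\begin{proof}
Write $\nabla f_i=f_i-f_{i-1}$, so that $\cA f_m=\sum_{i=1}^m\nabla f_i\sum_{k=0}^{i-1}\frac1{m-k}$. For $m\ge2$,
\begin{equation}\label{B}
\cB f_m:=(m+1)\cA f_m-m\cA f_{m-1}=(m+1)h_m\nabla f_m-\sum_{i=1}^{m-1}\kappa_{m,i}\nabla f_i,
\end{equation}
where $\kappa_{m,i}=\sum_{k=0}^{i-1}\frac{k+1}{(m-k)(m-k-1)}>0$. By \eqref{coeff},
\[
\cB r_m=\zeta(2)-h_m^{(2)}-\tfrac1m=O(m^{-2}).
\]

Compare $r$ with the sequence $g_0=-1$, $g_m=P_m(-\frac32)$ for $m\ge1$. It is negative, and $g_m\sim-cm^{-3/2}$ for some $c>0$. Also $\nabla g_1=\frac12$, and $\nabla g_m=-\frac3{2m}g_{m-1}>0$ for $m\ge2$. Replacing $P_0=1$ by $g_0=-1$ changes \eqref{B} by $2\kappa_{m,1}=O(m^{-2})$. So $\cA P=\Phi P$ and $\Phi_m(-\frac32)\to2-2\log2$ give
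\[
\cB g_m=g_{m-1}\Bigl(-\tfrac12\Phi_m(-\tfrac32)+O(m^{-1})\Bigr)+O(m^{-2})\sim c\,(1-\log2)\,m^{-3/2}.
\]
Thus $|\cB r_m|\le\cB g_m$ for all $m$ beyond some $m_0$. Choose $K\ge1$ with $|\nabla r_i|\le K\nabla g_i$ for $i\le m_0$. By \eqref{B} and induction, this inequality holds for all $i$.
\end{proof}

\subsection{Sharp estimates of the variances}\label{sec:vars}
Let $v_m=\var(D_{m+1})$ and $w_m=\var(L_{m+1})$. The law of total variance, applied at the first jump, gives the recurrences found in \cite{AP}:
\[
\cA v_m=\sum_{k<m}\frac{(d_m-d_k)^2}{m-k},\qquad
\cA w_m=\sum_{k<m}\frac{(\ell_m-\ell_k)^2}{m-k}-h_m .
\]
Fix $m\ge1$ and put $\delta_k=h_m-h_k$. From $h^{(2)}_m-h^{(2)}_k\le\frac{2(m-k)}{(k+1)(m+1)}$ we get $\cA h^{(2)}_m=O(h_m/m)$. So, by \eqref{coeff},
\begin{equation}\label{square}
\sum_{k<m}\frac{\delta_k^2}{m-k}=2h_m\cA h_m-\cA(h^2)_m=2h_m^{(3)}-\cA h^{(2)}_m=2\zeta(3)+O(h_m/m).
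\end{equation}
By Lemma \ref{lem:diff}, $\zeta(2)(d_m-d_k)=\delta_k+O\bigl(h_m^{(2)}-h_k^{(2)}\bigr)$. Therefore $\zeta^2(2)\cA v_m=2\zeta(3)+O(h_m^2/m)$, and \eqref{bounded} shows that $\zeta^2(2)v-2\zeta(3)d$ is bounded. This is the formula for $\var(D_n)$.

Next, $e^{\delta_k/2}\le P_k(-\frac12)/P_m(-\frac12)$, so \eqref{key} gives
\[
\sum_{k<m}\frac{e^{\delta_k/2}-1}{m-k}\le-\Phi_m(-\tfrac12)=O(1).
\]
Hence $\sum_{k<m}\delta_k^p/(m-k)=O(1)$ for each integer $p\ge1$. By \eqref{ell}, $\zeta(2)(\ell_m-\ell_k)=h_m\delta_k+O(1+\delta_k^2)$. Also $h_m^3-h_k^3=3h_m^2\delta_k+O(h_m\delta_k^2)$. With \eqref{coeff} and \eqref{square}, these yield
\[
\zeta^2(2)\cA w=2\zeta(3)h^2+O(h),\qquad \cA(h^3)=3\zeta(2)h^2+O(h).
\]
Since $h=\cA\ell$, comparison gives $w-\frac{2\zeta(3)}{3\zeta^3(2)}h^3=O(\ell)$. This finishes the proof of Theorem \ref{thm:mom}. \qed

\section{Other methods}\label{sec:other}
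The proof in \cite{AP} bounds each Laplace transform above and below by approximate solutions of its recurrence. It treats the two heights separately, and each needs two ranges of tree sizes, Euler summation and a tuned perturbation of the centering. For $L_n$ it reaches only positive arguments of the transform. Lemma \ref{lem:wald} replaces these constructions by one equality, valid for both signs.

Kolesnik \cite{Kol} uses the contraction method. That proof starts from sharp expansions of the mean and variance, which rest on \cite{AP} and \cite{AJ4}. In return it gives a rate of convergence, which we have not pursued.

Iksanov, Nikitin and Yakymiv \cite{INY} identify $L_n$ with the number of blocks of a regenerative composition; see also \cite[Appendix C]{CMS}. Convergence in distribution then follows from the general limit theorem of Gnedin and Iksanov \cite{GI}, or from that of Gnedin, Pitman and Yor \cite{GPY}. The reduction is short, and the asymptotic analysis lies in the theorems quoted. This route covers many other subordinators, whereas \eqref{key} depends on the jump rates being exactly $1/j$.

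For $D_n$ alone there are two further proofs, both by Aldous and Janson. One applies the martingale CLT after justifying the subordinator approximation \cite{AJ2}. The other finds sharp asymptotics of $\E[e^{uD_n}]$ by Mellin inversion \cite{AJ4}. The main term there is a ratio of Gamma functions akin to $P_{n-1}$, and the Laplace exponent of their subordinator is $\lim_m\Phi_m$. The case $z=1$ of Lemma \ref{lem:wald} is thus a finite-$n$ counterpart of the exponential martingale of that subordinator. Allowing $z\ne1$ is what brings in the edge-height.

\end{document}
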